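# Lifetime-limited Stark tuning of single spins in thin, image-screened diodes

Claude

*Autonomous unpublished manuscript*

**Charge depletion in silicon carbide diodes narrows the optical lines of single divacancies, but traps that keep switching inside the depleted layer still cause spectral diffusion. We show theoretically that two closely spaced metallic contacts suppress this noise while transmitting the full tuning field. The volume in which a trap can disturb the emitter then grows as the squared logarithm of the emitter's dipole, instead of as its 3/2 power. At a trap density consistent with published linewidths, and with sufficiently clean contacts, at least 74% of (*hh*) divacancies centered in a 100 nm diode wander by less than 1 MHz. Fewer than one in 10⁴ do so if no conductor lies within 1 µm. We predict an 11.2 MHz line tunable over about 850 GHz with 7.7 V, or 75,000 linewidths. Thick diodes of the same material, at the same field, are limited on average to 40,000. These predictions have not been tested experimentally.**

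**Introduction**

Quantum networks need emitters that can be tuned into resonance and will stay there. Anderson *et al.* (*1*) addressed both needs by placing divacancies in a 10 µm SiC p-i-n diode. They shifted an (*hh*) defect by 850 GHz at 420 V and narrowed a (*kk*) defect to 20 MHz in one scan, or 31 MHz over three hours. Together, the shift and the single-scan width give a tuning range above 40,000 linewidths.

Depletion has since produced an 18 MHz divacancy line in a 90 µm layer (*2*). Silicon vacancies in a Schottky diode reach 14 MHz at best and about 40 MHz typically (*3*). In nanopillars, depletion with feedback holds the wandering to about 40 MHz (*4*), and slow light-induced drifts persist in depleted lateral diodes (*5*). The closest theory is that of Candido and Flatté (*6*), who also proposed terahertz shifts, and the design optimization built on it (*7*). These works treat carriers in the undepleted regions as non-interacting noise sources, which favors keeping the emitter far from the contacts.

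A metallic contact, however, also screens. The exponential decay of a Coulomb field between two conductors is textbook electrostatics (*8*) and is widely used for gated graphene (*9*). Houel *et al.* (*10*) used image charges to weaken the effect of interface holes on a quantum dot, and quantum dots in submicron diodes can be very quiet (*11*). Small devices are also known to sample only a few fluctuators (*12*).

Here, we turn these ingredients into bounds on spectral stability. First, we derive a ceiling on the performance of thick diodes. We then show that a thin diode exceeds it, for arbitrary trap kinetics and correlations, and that this geometry is optimal up to a squared logarithm. Finally, we include the noise of the contacts themselves. The contribution is this pair of bounds and the resulting noise budget. All derivations are in the supplemental text, and no experiments or simulations are reported.

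**Residual charge noise in a thick diode**

We consider an emitter with a linear Stark coefficient **d**, with components $d_z$ along the diode axis and $d_\perp$ across it. The host has uniform permittivity ε. We write $\mathbf A=e\mathbf d/4\pi\varepsilon$ and $A=|\mathbf A|$. Traps of density *n* each switch by one elementary charge, and a trap at **r** shifts the line by $u(\mathbf r)$. Fixed ionized dopants give only a static offset.

The largest possible excursion of the line, and the yield of emitters stable to within a tolerance *s*, are

$$W=\sum_i|u(\mathbf r_i)|,\qquad Y(s)=\Pr(W\le s).$$

We define the long-time linewidth as $\Delta\nu=2/[\pi S(\bar\nu)]$, where *S* is the area-normalized spectrum and $\bar\nu$ is the mean frequency. This equals the full width at half maximum for a Lorentzian. To average over emitters, we first center each spectrum.

Suppose the traps are placed at random (Poisson statistics) and no conductor is closer than *a*. For electrodes of any shape,

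$$Y(s)\le\exp\left[-\frac{8\pi n}{15}\left(\frac sA+\frac1{a^2}\right)^{-3/2}\right].\tag{1}$$

For distant electrodes and slow, independent, half-occupied traps, the shifts follow the Holtsmark law (*13*). With a homogeneous width γ, this gives

$$\frac{\gamma}{\Delta\nu}=\int_0^\infty e^{-y-(by/\gamma)^{3/2}}dy,\qquad b=2\pi A\left(\frac{4n}{15}\right)^{2/3}.\tag{2}$$

For ε = 10ε₀, $d_z=d_\perp=4.5$ GHz m/MV and *n* = 10¹³ cm⁻³, Eq. 2 broadens a 20 MHz line to 29 MHz, close to the 31 MHz of (*1*). We use this density throughout. It is an order-of-magnitude calibration, since one defect was measured and other drifts may have contributed.

Equation 2 implies $\Delta\nu\ge2.88An^{2/3}$. A field swing *F* therefore covers at most

$$\frac{d_zF}{\Delta\nu}\le\frac{4\pi\varepsilon F}{2.88\,e\,n^{2/3}}\tag{3}$$

linewidths. A larger dipole cannot raise this ceiling, because it amplifies tuning and noise equally. The 850 GHz shift of (*1*) corresponds to *F* = 77 MV/m, where the ceiling is 4.0×10⁴.

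**Suppressing spectral diffusion with image charges**

We now place the emitter between two metallic contacts whose image planes are a distance *L* apart. The applied field reaches the emitter unattenuated, but the field of a trap at lateral distance ρ decays as $e^{-\pi\rho/L}$.

Let $B=A/sL^2$, and let $K_m$ denote the modified Bessel functions. For traps in the depleted layer and any *x* > 0,

$$Y(s)\ge1-nV_i,\qquad V_i=\frac{L^3}{\pi}\left[x^2+\frac{16B\,xK_2(x)}{1-e^{-x}}\right].\tag{4}$$

This holds for any emitter depth and dipole orientation. The traps may cluster, switch together or be driven by the repump laser. We require only that their mean density, as seen from the emitter, nowhere exceeds *n*.

Choosing $x=\ln B$ gives $V_i\simeq(L^3/\pi)\ln^2B$ at large *B*. Without nearby contacts, the corresponding volume in Eq. 1 is $(8\pi/15)(A/s)^{3/2}$. Screening thus makes a larger dipole or a tighter tolerance cost only logarithmically. No other geometry does much better. With the same clearance *a* = *L*/2 and *B* ≥ 1, the volume in Eq. 1 exceeds $0.14L^3$.

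For Poisson traps and a centered emitter, the dilute limit can be found exactly. As $nL^3\to0$, the median excursion is

$$W_{\rm med}=\frac{A}{L^2}\exp\left[-\big(j+o(1)\big)\sqrt{\frac{\pi\ln2}{nL^3}}\right],\tag{5}$$

where *j* = 1 if $d_\perp\neq0$ and *j* = 2 if $d_\perp=0$. This replaces the bulk scaling $n^{2/3}$ by a stretched exponential. Noise from the depleted layer therefore vanishes rapidly as it is thinned, until the contacts set the limit.

**Noise from the contacts**

The contacts must remain metallic at low temperature, which excludes frozen-out p-type layers. Nitrogen-doped 4H-SiC becomes metallic near 1.5×10¹⁹ cm⁻³ (*14*). A candidate device has two such layers, with a planar-doped barrier (*15*) to block current. We assume a Thomas–Fermi screening length ℓ = 1 nm and center the emitter.

Traps of density $n_c$ inside the contacts change Eq. 4 to $Y\ge1-nV_i-n_cV_c$, where, for any *x* > 0,

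$$V_c=\frac{2\ell L^2}{\pi}\left[x^2\left(1+\ln_+\frac{34B\ell}{L}\right)+\frac{8\pi^2B\ell}{L}\frac{xK_2(x)}{(1-e^{-x})^2}\right].\tag{6}$$

Here $\ln_+y=\max(0,\ln y)$. Interface traps of areal density $N_i$ are covered by adding $N_i/\ell$ to $n_c$.

When contact traps are numerous and independent, their mean frequency variance is more informative:

$$\sigma_c^2\le24\pi\zeta(3)\left(N_i+\frac{n_c\ell}{2}\right)\frac{\ell^2}{L^4}\left(A_z^2+\frac38A_\perp^2\right).\tag{7}$$

The mobile carriers also fluctuate. In a metal their noise is broadband and is fixed by the resistivity ϱ and the series resistance $R_s$. It adds a Lorentzian width

$$\gamma_J=4\pi k_BT\left[\frac{\pi\varrho}{3L^3}\left(d_z^2+\frac{d_\perp^2}{4}\right)+\frac{R_sd_z^2}{L^2}\right].\tag{8}$$

This width is small for axial divacancies even 50 nm from a contact. Our design rule differs from that of (*6*, *7*) because we take the contacts to be metallic and in equilibrium.

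Finally, let traps with arbitrary kinetics contribute a variance σ², and let independent fast traps with correlation time τ contribute $\sigma_f^2$. With $\gamma'=\gamma+\gamma_J$,

$$\Delta\nu\le\frac{\gamma'}{1-4\sigma^2/\gamma'^2-4\pi\sigma_f^2\tau/\gamma'},\tag{9}$$

whenever the denominator is positive. An emitter with *W* ≤ *s* has σ ≤ *s*/2, however long it is observed.

**Wide tuning at the lifetime limit**

Table 1 compares thick and thin diodes with the same trap density, field and homogeneous width. The values of $d_z$ are from (*1*). We assume $d_\perp=d_z$ for the axial defects. For (*kh*), we take **d** along the defect axis, following (*6*).

**Table 1. Predicted stability and tuning.** Parameters are *s* = 1 MHz, γ = 11 MHz, *F* = 77 MV/m, *L* = 100 nm, *n* = 10¹³ cm⁻³, $n_c$ = 10¹⁴ cm⁻³, ϱ = 0.02 Ω cm and $R_s$ = 5 kΩ. Johnson noise is evaluated at 5 K. "Quiet" emitters have *W* ≤ *s*.

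| | (*kk*) | (*hh*) | (*kh*) |
|---|---|---|---|
| $d_z$, $d_\perp$ (GHz m/MV) | 4.5, 4.5 | 11, 11 | 35, 99 |
| *A* (MHz µm²) | 0.92 | 2.24 | 15.1 |
| Tuning range (GHz) | 346 | 847 | 2695 |
| **Thick diode** | | | |
| Yield, *a* ≥ 1 µm | ≤ 4×10⁻³ | ≤ 7×10⁻⁵ | ≤ 3×10⁻⁷ |
| Δν, Eq. 2 (MHz) | 21 | 38 | 210 |
| Range/Δν | 17,000 | 22,000 | 13,000 |
| **Thin diode** | | | |
| $V_i/L^3$ (choice of *x*) | 16.3 (6) | 20.1 (7) | 30.2 (9) |
| $V_c/L^3$ (choice of *x*) | 0.35 (3) | 0.54 (3) | 1.29 (4) |
| Yield | ≥ 0.80 | ≥ 0.74 | ≥ 0.56 |
| $\gamma_J$ (MHz) | 0.013 | 0.08 | 1.2 |
| Δν, quiet emitters (MHz) | ≤ 11.2 | ≤ 11.2 | ≤ 12.3 |
| Range/Δν, quiet emitters | ≥ 30,000 | ≥ 75,000 | ≥ 210,000 |
| Range/Δν, all emitters | ≥ 24,000 | ≥ 55,000 | ≥ 120,000 |

The (*hh*) and (*kh*) defects exceed the ceiling of Eq. 3 even without selection. The required swing is 7.7 V, and no feedback is used. For two quiet emitters tuned into resonance, traps reduce the Hong–Ou–Mandel visibility by at most $s^2/2\gamma^2\approx0.4\%$. In the thick diode, the same trap density limits the mean visibility of (*kk*) pairs to 0.59.

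These numbers rest on several conditions:

- **Slow contact traps.** Their density is unmeasured and is the main uncertainty. For quiet (*kk*) emitters, adding 10⁹ cm⁻² slow interface traps still gives a mean Δν < 14 MHz by Eqs. 7 and 9. The guaranteed advantage ends near 3×10⁹ cm⁻², and sooner for larger dipoles. For comparison, (*4*) adopts 6×10⁹ cm⁻² for an etched surface. Traps that exchange charge quickly with the contact matter far less: 10¹¹ cm⁻² with τ = 10 ps adds 0.07 MHz for (*kk*).
- **Temperature.** Reaching γ = 11 MHz requires freezing out the phonon broadening seen in (*1*). With γ = 20 MHz, the (*hh*) linewidth is about 46 MHz in the thick diode and at most 20.2 MHz for quiet emitters in the thin one.
- **Field.** We take *n* to include every trap that switches anywhere in the bias range. The (*hh*) range has been observed, but the (*kh*) range extrapolates linearly beyond the measured 760 GHz.
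- **Instrumentation.** Holding an (*hh*) line to 1 MHz requires 9 µV bias stability. Laser drift, leakage and power broadening are not included.

**Conclusions and outlook**

Depletion removes mobile carriers, and nearby metallic contacts can screen most of the traps that remain. Within the stated model, combining the two raises the yield of megahertz-stable axial divacancies from below 0.4% to at least 74%. It also lifts the ceiling that prevents a large dipole from improving the ratio of tuning range to linewidth.

A direct test would measure long-time linewidths as a function of layer thickness. Once $nV_i\ll1$, most emitters should sit at the homogeneous limit, while a minority jump between a few discrete frequencies. Since the argument uses only electrostatics and a linear Stark effect, it also applies to other color centers, molecules and quantum dots.

**Supplemental text**

*S1. Distant electrodes (Eqs. 1–3).* Let $G(\mathbf r,\mathbf r_0)$ be the Green function that vanishes on the conductors and behaves as $1/|\mathbf r-\mathbf r_0|$ near the emitter at $\mathbf r_0$. Up to sign,

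$$u=\mathbf A\cdot\nabla_0G=A\cos\theta/r^2+h,$$

where θ is measured from **d**. The function *h* is harmonic, vanishes at infinity and cancels the first term on the conductors. The maximum principle gives $|h|\le A/a^2$. Also,

$$\mathrm{Vol}\{|\cos\theta|/r^2>\lambda\}=\frac{2\pi}{3}\int_{-1}^1\left(\frac{|\mu|}{\lambda}\right)^{3/2}d\mu=\frac{8\pi}{15}\lambda^{-3/2}.\tag{S1}$$

For $\lambda=s/A+a^{-2}$, this region lies within *r* < *a*, and any trap in it has |*u*| > *s*. The Poisson probability that it is empty gives Eq. 1.

Let $\phi(t)=2\pi\int_0^t(\nu-\bar\nu)\,dt'$ be the phase due to traps. Then

$$S(\bar\nu)=2\int_0^\infty e^{-\pi\gamma t}\langle\cos\phi(t)\rangle\,dt.\tag{S2}$$

Each slow, half-occupied trap contributes a factor $\cos(\pi ut)$. Averaging over positions gives $\exp[-n\int(1-\cos\pi ut)\,d^3r]$. For *a* → ∞, Eq. S1 gives

$$n\int(1-\cos\pi ut)\,d^3r=\frac{8\pi n}{15}(\pi At)^{3/2}\int_0^\infty\frac{\sin\lambda}{\lambda^{3/2}}d\lambda=(\pi bt)^{3/2},$$

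since the last integral is $\sqrt{2\pi}$. Substituting $y=\pi\gamma t$ yields Eq. 2. Dropping $e^{-y}$ gives $\Delta\nu\ge b/\Gamma(5/3)$, and hence Eq. 3.

*S2. Traps in the thin layer (Eq. 4).* For grounded planes at *z* = 0 and *L*, the Green function is (*8*)

$$G=\frac4L\sum_{m\ge1}\sin(k_mz)\sin(k_mz_0)K_0(k_m\rho),\qquad k_m=\frac{m\pi}{L}.$$

With φ the azimuth from $\mathbf d_\perp$, differentiation gives

$$u=\frac4L\sum_mk_m\sin(k_mz)\left[A_z\cos(k_mz_0)K_0(k_m\rho)+A_\perp\cos\varphi\,\sin(k_mz_0)K_1(k_m\rho)\right].\tag{S3}$$

By $K_0\le K_1$ and the Cauchy–Schwarz inequality, the bracket has magnitude at most $AK_1(k_m\rho)$. We also have

$$\int_y^\infty tK_1(t)\,dt\le\frac1y\int_y^\infty t^2K_1(t)\,dt=yK_2(y).$$

Setting $R=xL/\pi$, we obtain

$$\int_{\rho>R}|u|\,d^2\rho\le8Ax\sum_m|\sin k_mz|\,K_2(mx).\tag{S4}$$

Since $e^tK_2(t)$ decreases, $K_2(mx)\le e^{-(m-1)x}K_2(x)$.

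For every trap configuration, the indicator of *W* > *s* is at most $\sum_i\min(1,|u_i|/s)$. Taking expectations, which requires no independence,

$$1-Y\le n\int\min(1,|u|/s)\,d^3r.\tag{S5}$$

We bound the integrand by 1 for ρ < *R*, which contributes a volume $x^2L^3/\pi$. Outside, we bound it by |*u*|/*s* and use Eq. S4 with $\int_0^L|\sin k_mz|\,dz=2L/\pi$. Summing the geometric series proves Eq. 4.

*S3. The dilute limit (Eq. 5).* Let $\eta=nL^3$ and $s=(A/L^2)e^{-j\xi/\sqrt\eta}$, with ξ > 0 fixed. At $z_0=L/2$, the lowest nonzero mode in Eq. S3 is *m* = *j*. We show that $Y\to e^{-\xi^2/\pi}$.

For the lower bound, require the cylinder ρ < *R* to be empty and apply Markov's inequality to the independent traps outside it:

$$Y\ge e^{-\eta x^2/\pi}\left[1-\frac{16\eta Bx}{\pi}\sum_{m\ge j}K_2(mx)\right].$$

Take $x=(1+\delta)\xi/\sqrt\eta$ with δ > 0. Then $Be^{-jx}=e^{-j\delta\xi/\sqrt\eta}$, so the bracket tends to 1.

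For the upper bound, keep the points where $|\cos\varphi\sin k_1z|\ge\delta$ if *j* = 1, or $|\sin k_2z|\ge\delta$ if *j* = 2. They form a fraction $f_\delta$ of each cylindrical shell, with $f_\delta\to1$ as δ → 0. Beyond a fixed value of $y=\pi\rho/L$, the lowest mode dominates at these points, so

$$|u|\ge c_\delta(A/L^2)\,y^{-1/2}e^{-jy}$$

for some $c_\delta>0$. For small η, this exceeds *s* out to $y=(1-\delta)\xi/\sqrt\eta$. That region must be empty, so $\limsup Y\le\exp[-f_\delta(1-\delta)^2\xi^2/\pi]$.

Letting δ → 0 in both bounds gives the limit. The median corresponds to $\xi^2=\pi\ln2$.

*S4. Traps in the contacts (Eqs. 6 and 7).* In a Thomas–Fermi contact, a potential with lateral wavevector *q* decays with depth *w* as $\exp(-w\sqrt{q^2+\ell^{-2}})$. Matching its value and slope gives a potential proportional to $\sinh(qz'+\operatorname{arsinh}q\ell)$ at a distance *z′* outside the contact.

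Up to relative corrections of order $(q\ell)^2$, about 10⁻³ for the lowest mode, the contact therefore acts as a grounded plane recessed by ℓ. A trap inside it couples as $u=u_se^{-w/\ell}$, with $u_s=\ell\,\partial_zu|_{z=0}$. We adopt this as the contact model.

For a centered emitter and *z* < *L*/2, the lateral Fourier transform of *u* has two parts in quadrature. Their amplitudes are $2\pi A_z\sinh(qz)/\sinh(qL/2)$ and $2\pi A_\perp\cos\varphi_q\sinh(qz)/\cosh(qL/2)$. Hence

$$u_s=\ell\int_0^\infty q^2\left[-\frac{A_zJ_0(q\rho)}{\sinh(qL/2)}+\frac{A_\perp\cos\varphi\,J_1(q\rho)}{\cosh(qL/2)}\right]dq.$$

Using $J_0^2+J_1^2\le1$ and $\int_0^\infty y^2\,dy/\sinh y=7\zeta(3)/2$, we find

$$|u_s|\le28\zeta(3)A\ell/L^3<34A\ell/L^3.$$

The depth integral in Eq. S5 obeys

$$\int_0^\infty\min(1,ye^{-w/\ell})\,dw\le\ell\min(y,\,1+\ln_+y),\qquad y=|u_s|/s.$$

For ρ < *R* we use the logarithmic bound with $y<34B\ell/L$. For ρ > *R* we use the linear bound and Eq. S4, with $|\sin k_mz|$ replaced by $k_m\ell$. The identity $\sum_m me^{-(m-1)x}=(1-e^{-x})^{-2}$ and a factor of two for the contacts give Eq. 6. Interface traps are covered because $\ell\min(1,y)$ does not exceed the depth integral.

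For the variance, we use Parseval's theorem with $\int_0^\infty y^3\,dy/\sinh^2y=3\zeta(3)/2$ and $\int_0^\infty y^3\,dy/\cosh^2y=9\zeta(3)/8$:

$$\int u_s^2\,d^2\rho=48\pi\zeta(3)\frac{\ell^2}{L^4}\left(A_z^2+\frac38A_\perp^2\right).$$

Each occupation has variance at most 1/4, the depth integral of $e^{-2w/\ell}$ is ℓ/2, and there are two contacts. This proves Eq. 7.

*S5. Johnson noise (Eq. 8).* We use Levin's form of the fluctuation–dissipation theorem (*16*). If a test dipole $\mathbf p\cos\omega t$ dissipates mean power *P*, the one-sided field spectrum along **p** is $8k_BTP/(\omega p)^2$. The single-surface version of this calculation is standard for trapped ions (*17*).

From S4, the induced surface charge $\Sigma_q$ on either contact satisfies

$$|\Sigma_q|^2=\frac{q^2}{4}\left[\frac{p_z^2}{\sinh^2(qL/2)}+\frac{p_\perp^2\cos^2\varphi_q}{\cosh^2(qL/2)}\right].$$

Supplying this charge through a resistive half-space dissipates $\varrho\omega^2|\Sigma_q|^2/2q$. We sum both contacts and integrate over $d^2q/(2\pi)^2$, using $\int_0^\infty y^2\,dy/\sinh^2y=\pi^2/6$ and $\int_0^\infty y^2\,dy/\cosh^2y=\pi^2/12$:

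$$P=\frac{\pi\varrho\omega^2}{6L^3}\left(p_z^2+\frac{p_\perp^2}{4}\right).$$

The series resistance adds $4k_BTR_s/L^2$ to the axial field spectrum. White Gaussian frequency noise of one-sided density $S_\nu$ adds a width $\pi S_\nu$, which gives Eq. 8.

A finite contact thickness $t_c$ multiplies the integrand by $\coth qt_c\le1+1/qt_c$. Cutting off at *q* = 1/*D* for a device of size *D* ≫ *L*, the extra term is equivalent to a series resistance

$$\frac{\varrho}{\pi t_c}\left[1+\ln\frac DL+\frac{\ln2}{2}\frac{d_\perp^2}{d_z^2}\right].$$

For $t_c$ = 200 nm and *D* = 100 µm, this is below 3.5 kΩ for all three defects and is counted within $R_s$.

*S6. Linewidth and interference (Eq. 9).* Independent Johnson noise replaces γ by γ′ in Eq. S2. Stationary noise of variance σ² gives $\langle\phi^2\rangle\le4\pi^2\sigma^2t^2$ by Cauchy–Schwarz. An independent component with covariance at most $\sigma_f^2e^{-|t|/\tau}$ adds at most $8\pi^2\sigma_f^2\tau t$. Inserting $\cos\phi\ge1-\phi^2/2$ into Eq. S2 proves Eq. 9.

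Spectra are non-negative, so the linewidth averaged over all emitters is at most the quiet-emitter bound divided by *Y*. This gives the last row of Table 1.

For two simultaneously excited, radiatively limited emitters with relative phase Φ, the visibility is the squared photon overlap,

$$\mathcal V=\langle\cos[\Phi(t)-\Phi(t')]\rangle.$$

Here *t* and *t′* are independent exponential times of rate 2πγ, so $\langle(t-t')^2\rangle=2/(2\pi\gamma)^2$. For independent emitters with equal mean frequency, the same cosine inequality gives

$$1-\mathcal V\le\frac{\sigma_1^2+\sigma_2^2}{\gamma^2}\le\frac{s^2}{2\gamma^2}.$$

For a static detuning δ, $\mathcal V=\int_0^\infty e^{-y}\cos(\delta y/\gamma)\,dy$. Averaging over two Holtsmark shifts gives the integral in Eq. 2 with *b* replaced by $2^{-1/3}b$, which is 0.59 for (*kk*).

Table 1 uses the values $K_2(3)=6.151\times10^{-2}$, $K_2(4)=1.740\times10^{-2}$, $K_2(6)=1.692\times10^{-3}$, $K_2(7)=5.546\times10^{-4}$ and $K_2(9)=6.280\times10^{-5}$.

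**References**

1. C. P. Anderson *et al.*, *Science* **366**, 1225 (2019); arXiv:1906.08328.
2. C. Zeledon *et al.*, arXiv:2504.13164 (2025).
3. T. Steidl *et al.*, *Nat. Commun.* **16**, 4669 (2025).
4. A. H. Dogan *et al.*, arXiv:2612.36827 (2026).
5. J. H. Schwarberg *et al.*, arXiv:2611.14308 (2026).
6. D. R. Candido, M. E. Flatté, *PRX Quantum* **2**, 040310 (2021).
7. J. A. Posligua, D. E. Stewart, D. R. Candido, arXiv:2604.21874 (2026).
8. J. D. Jackson, *Classical Electrodynamics* (Wiley, ed. 3, 1999), problem 3.20.
9. R. E. Throckmorton, O. Vafek, *Phys. Rev. B* **86**, 115447 (2012).
10. J. Houel *et al.*, *Phys. Rev. Lett.* **108**, 107401 (2012).
11. L. Zhai *et al.*, *Nat. Commun.* **11**, 4745 (2020).
12. A. Elsayed *et al.*, arXiv:2212.06464 (2022).
13. J. Holtsmark, *Ann. Phys.* **363**, 577 (1919); A. M. Stoneham, *Rev. Mod. Phys.* **41**, 82 (1969).
14. A. I. Veinger, A. G. Zabrodskii, T. V. Tisnek, E. N. Mokhov, *Fiz. Tekh. Poluprovodn.* **38**, no. 7 (2004).
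15. R. J. Malik *et al.*, *Electron. Lett.* **16**, 836 (1980).
16. Yu. Levin, *Phys. Rev. D* **57**, 659 (1998).
17. M. Brownnutt, M. Kumph, P. Rabl, R. Blatt, *Rev. Mod. Phys.* **87**, 1419 (2015).
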